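\documentclass[reqno,tbtags]{amsart}
\usepackage{amssymb}
\usepackage{url}

\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\E{\operatorname{\mathbb E}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\Po{\operatorname{Po}}
\newcommand\ga{\alpha}
\newcommand\gb{\beta}
\newcommand\go{\omega}
\newcommand\bbZ{\mathbb Z}
\newcommand\ind{\boldsymbol1}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ddt{\frac{\mathrm d}{\mathrm dt}}
\newcommand\Dlin{D^{\mathrm{lin}}}

\title{Linear probing is the worst acyclic probing scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

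\begin{abstract}
We prove that Knuth's formula for the cost of a successful search with linear
probing is an upper bound, at every load factor, for every hashing scheme with
increasing offsets. The bound is strict unless the offsets form an arithmetic
progression. It extends to all balanced schemes whose probes form no short
cycles and, within half a probe, to buckets of any size. With short cycles it
fails: some offset schemes are worse than linear probing by a constant factor.
In the opposite direction, we extend Yao's theorem on the optimality of uniform
probing to buckets. The main tool is an identity for the effect of one extra key
on two correlated hash tables.
\end{abstract}

\maketitle

\section{Motivation}\label{S:motivation}

Linear probing is one member of a large family of algorithms, known as
\emph{open addressing}.
\begin{itemize}
\item[]\sl
A table has $m$ buckets, each with room for $b$ keys. Every key comes with an
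ordering of the buckets, its probe sequence. The keys arrive one by one, and
each is stored in the first bucket of its sequence that still has room. In an
offset scheme the sequence is $h,h+r_1,h+r_2,\dots$ modulo $m$, where $h$ is
uniformly random and the offsets $r_j$ are the same for all keys.
\end{itemize}
For linear probing, $r_j=j$. If $b=1$ and a large table is filled to load factor
$\ga<1$, the average number of probes in a successful search is then
\begin{equation}\label{knuth}
 \frac12\Bigl(1+\frac1{1-\ga}\Bigr)
\end{equation}
by Knuth's theorem \cite{KnuthIII}. Janson and Viola \cite{JV} give the
corresponding distributions for every $b$. These results rest on the
decomposition of the table into independent blocks, which is lost as soon as a
key may jump over a bucket. Yet jumps are common in practice. Quadratic probing,
$r_j=j^2$, was proposed by Maurer \cite{Maurer} in order to avoid the clustering
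that makes \eqref{knuth} large. It is natural to ask whether jumping ahead
always helps, or whether badly chosen offsets can make the clustering worse.

We show that it always helps. For every increasing sequence of offsets and every
$\ga<1$, the cost of a successful search is asymptotically at most
\eqref{knuth}, and it is strictly smaller unless the offsets form an arithmetic
progression (Corollary~\ref{Cinc} and Theorem~\ref{Tstrict}). The arithmetic of
the offsets plays no role in the upper bound. We need only that all buckets
receive the same expected load, and that consecutive probes do not form short
directed cycles (Theorem~\ref{Tmain}). The bound holds for Robin Hood and other
priority heuristics as well. For $b\ge2$, no such scheme exceeds the cost of
linear probing found in \cite{JV} by more than half a probe
(Corollary~\ref{Cbuckets}).

The condition on cycles cannot be dropped. In tables of even size there is an
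offset scheme that is worse than linear probing at every load. In tables whose
size is a power of two, the excess can be a constant factor as $\ga\to1$
(Section~\ref{S:cycles}).

We also determine the other extreme. For every bucket size, uniform probing has
asymptotically the smallest cost among all schemes (Theorem~\ref{Tbest}). For
$b=1$ this is a theorem of Yao \cite{Yao}.

The idea behind the upper bound is simple. An extra key sets off a chain of
probes, which ends in a bucket that is not full. We insert the same key into two
correlated tables. The mean displacement can be expressed exactly by the number
of times that one chain passes the end of the other. If there are no cycles,
this happens at most once. For linear probing one chain is an initial part of
the other, which is the extreme case.

Our results concern successful search or, equivalently, the total cost of
building the table. We do not settle the corresponding question for a single
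insertion; see Section~\ref{S:final} for this and other open cases.

\section{Some previous work}\label{S:previous}

Extremal questions for open addressing go back to Ullman \cite{Ullman} and Knuth
\cite{Knuth74}. Following a partial result by Ajtai, Koml\'os and Szemer\'edi
\cite{AKS}, Yao \cite{Yao} proved that for $b=1$ no distribution of probe
sequences has an asymptotic cost of successful search below
$\ga^{-1}\log\frac1{1-\ga}$. This value is attained by uniform probing, where
the probe sequences are uniformly random permutations. Uniform probing with
buckets was analysed by Larson \cite{Larson}. We know of no earlier proof that
it is optimal for $b\ge2$.

Upper bounds for general offsets are recent. Kuszmaul and Xi \cite{KX} showed
that every offset scheme has bounded expected insertion cost for $\ga\le0.089$,
and Guo, Pettie and Wan \cite{GPW1} extended the range to $0.357$. Hu, Kuszmaul,
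Liang, Walzer, Yu and Zhou studied a smoothed version of quadratic probing
\cite{Hu1}, and then proved the bound $(1-\ga)^{-1-o(1)}$ for an insertion with
quadratic probing itself \cite{Hu2}. For that scheme and $\ga$ near 1, their
result is much stronger than ours. Being asymptotic in $1-\ga$, it does not
compare quadratic and linear probing at a given load.

The closest result is due to Guo, Pettie and Wan \cite{GPW2}. For $b=1$ and
arbitrary offsets, they bound the expected cost of an insertion by
$1+2(1-\ga)^{-2}$, and they point out the remaining factor 4 between this and
linear probing. Averaged over the insertions, their bound is $1+2/(1-\ga)$. We
show that the exact worst case is \eqref{knuth} when there are no short cycles,
and that the factor cannot be reduced to 1 in general. We use a version of their
tail estimate (Lemma~\ref{Ltail}), but only to control error terms.

For linear probing with buckets we use the following results from
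\cite[Sections 6--9]{JV}. Let $m,n\to\infty$, where $n$ is the number of keys
and $n/bm\to\ga\in(0,1)$. The number of keys stored in a given bucket and the
number that overflow from it converge in distribution, with all moments, to
variables $Y$ and $Q$. Here $Q$ is distributed as
\begin{equation}\label{Qmax}
 \max_{j\ge0}\sum_{i=1}^j(X_i-b),
\end{equation}
with independent $X_i\sim\Po(b\ga)$, and $Y=b$ whenever $Q>0$. If
$\zeta_1,\dots,\zeta_{b-1}$ are the roots other than 1 of
$\zeta^b=e^{\ga b(\zeta-1)}$ in the closed unit disc, then
\begin{align}
 \E Q&=\frac1{2(1-\ga)}-\frac{(1+\ga)b}2+\sum_{\ell=1}^{b-1}\frac1{1-\zeta_\ell},
 \label{EQ}\\
 \Pr(Y<b)&=\frac{b(1-\ga)}{\prod_{\ell=1}^{b-1}(1-\zeta_\ell)}.\label{PY}
\end{align}
The mean displacement of a key tends to $\Dlin_b(\ga):=\E Q/(b\ga)$. In
particular, $\Dlin_1(\ga)=\ga/(2(1-\ga))$, which is \eqref{knuth} minus 1.

\section{Some notation}\label{S:notation}

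The bucket size $b\ge1$ is fixed. A \emph{key} consists of a permutation
$\pi=(\pi_0,\dots,\pi_{m-1})$ of the buckets and a \emph{label} in $[0,1]$. In a
random key, $\pi$ has some given distribution and the label is uniform and
independent of $\pi$. Different keys are independent.

Collisions are resolved by a \emph{priority heuristic}. Each bucket has a
measurable real-valued function of the key, and prefers keys for which this
function is larger; ties are broken in favour of the smaller label. A key first
probes $\pi_0$. A bucket that holds $b+1$ keys \emph{rejects} the least
preferred one, which then probes the next bucket of its own sequence. A key that
has been rejected by all buckets is lost.

With constant functions, and labels read as arrival times, this is the
first-come-first-served (FCFS) rule of Section~\ref{S:motivation}. If the labels
are instead the values of the keys, it is ordered hashing \cite{AK}. If the
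function at bucket $y$ is the index $j$ with $\pi_j=y$, we obtain Robin Hood
hashing \cite{CLM}. (The last-come-first-served rule is not of this type.) A
\emph{scheme} is a distribution of $\pi$ together with a priority heuristic.

The \emph{displacement} of a key is the number of buckets that reject it. Let
$D_{m,n}$ be the displacement of a uniformly chosen key in a table with $n\le
bm$ random keys. A successful search thus costs $1+D_{m,n}$ probes. As in
\cite{JV}, $H_y$ is the number of keys that probe bucket $y$, and
\begin{equation}
 Y_y:=\min(H_y,b),\qquad Q_y:=(H_y-b)_+
\end{equation}
are the numbers of keys that it stores and rejects. The sum of the displacements
is $\sum_yQ_y$. Bucket $y$ is \emph{full} if $Y_y=b$.

A scheme is \emph{balanced} if, for every number of keys, $\E Y_y$ does not
depend on $y$. By symmetry, every offset scheme with the FCFS or Robin Hood
heuristic is balanced. (The offsets $r_0=0,r_1,\dots,r_{m-1}$ are always assumed
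to be a permutation of $\bbZ_m$.)

In limit theorems we have one scheme for each $m$ in some infinite set. Such a
sequence of schemes is \emph{acyclic} if there are directed graphs $G_m$ on the
buckets such that
\begin{itemize}
\item[(A1)] every directed cycle in $G_m$ has length at least $L_m\ge1$, where
$L_m\to\infty$;
\item[(A2)] for each fixed $j\ge0$, the probability that $(\pi_j,\pi_{j+1})$ is
an edge of $G_m$ tends to 1.
\end{itemize}

\begin{example}\label{Einc}
Let $0=r_0<r_1<r_2<\cdots$ be integers. We say that a sequence of offset schemes
\emph{follows} $(r_j)$ if, for each fixed $j$, its $j$th offset is $r_j$ modulo
$m$ for all large $m$. The late offsets are thus arbitrary. Let $G_m$ have an
edge from $y$ to $y+d$ for $1\le d\le\sqrt m$. A directed cycle has to go around
the table, so we may take $L_m=\sqrt m$, and the sequence is acyclic. The same
graphs work if each key draws its own increasing offsets from a fixed
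distribution.
\end{example}

\section{Combinatorial characterization of an insertion}\label{S:combin}

In this section $\go$ is a deterministic finite set of keys with distinct
labels, and $|\go|$ is its size. We use the same letter for the resulting table.
The insertion procedure is the deferred acceptance algorithm of Gale and
Shapley, and the first lemma is well known in that setting \cite{MW}.

\begin{lemma}\label{Lorder}
The set of probes made by the keys in $\go$ does not depend on the order in
which the steps are carried out.
\end{lemma}

\begin{proof}
At all times, a bucket holds the $b$ most preferred keys that have probed it, or
all of them if there are fewer. Suppose that one complete execution contains a
probe that is missing from another, and take the earliest such probe. It is not
the first probe of a key, so it is a probe of $\pi_{j+1}$ by a key that $\pi_j$
has rejected. This key and $b$ keys preferred to it have then already probed
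$\pi_j$, and these probes occur in the second execution too. Hence $\pi_j$
rejects the key there as well, and it probes $\pi_{j+1}$, a contradiction.
\end{proof}

Let $x$ be a further key, and write $\Delta_xF(\go):=F(\go+x)-F(\go)$. By
Lemma~\ref{Lorder}, we may build the table $\go+x$ by inserting $x$ last,
whatever its label. Thus every probe and rejection in $\go$ also occurs in
$\go+x$. During the insertion of $x$, only one key at a time is without a place,
so the new probes form a walk on the buckets. We call it the \emph{chain} of $x$
in $\go$. Each step of the chain is a rejection by a bucket that is full in
$\go$.

If $|\go|<bm$, the chain ends at the first bucket that it meets which is not
full in $\go$; call this bucket $a$. If $|\go|\ge bm$, all buckets are full and
the chain ends with a key being lost; we then put $a:=\infty$. Let $R(y)$ be the
number of rejections by $y$ in the chain, and put $R(\infty):=0$. Then $R(a)=0$,
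and
\begin{equation}\label{diff}
 \Delta_xY_y=\ind\{a=y\},\qquad \Delta_xQ_y=R(y),\qquad
 \sum_yY_y=\min(|\go|,bm).
\end{equation}
(For FCFS, the fact that an extra key occupies exactly one extra place is also
the starting point of \cite{GPW2}.)

Now fix a directed graph $G$ on the buckets whose directed cycles all have
length at least $L\ge1$. Give the rejection of a key by $\pi_j$ the
\emph{weight} $1/L$ if $j<m-1$ and $(\pi_j,\pi_{j+1})$ is an edge of $G$, and
the weight 1 otherwise. Any nonempty closed walk made of rejections then has
total weight at least 1. Let $W(\go)$ be the total weight of all rejections in
$\go$, so that $w:=\Delta_xW(\go)$ is the weight of the chain.

Let $\go'$ be a second set of keys, and let $a'$, $R'$ and $w'$ refer to the
chain of $x$ in $\go'$. The central quantity in this paper is
\begin{equation}\label{Z}
 Z:=\ind\{a=a'\ne\infty\}+R'(a)+R(a').
\end{equation}

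\begin{lemma}\label{Lchains}
We have $Z\le \ind\{Z>0\}+w+w'$.
\end{lemma}

\begin{proof}
If $a=a'$, then $R'(a)=R(a')=0$ and $Z\le1$. Suppose that $a\ne a'$ and $Z>0$.
If $R'(a)\ge1$, cut the second chain just before each rejection by $a$. After an
initial piece, this gives $R'(a)-1$ closed walks and a final piece that starts
at $a$. If $R(a')\ge1$, cut the first chain at $a'$ in the same way.

If only one of $R'(a)$ and $R(a')$ is positive, we have found $Z-1$ closed
walks. If both are positive, then $a$ and $a'$ are both buckets, and the two
final pieces go from $a$ to $a'$ and from $a'$ to $a$. Together they form one
more closed walk, so again there are $Z-1$. No rejection in either chain is used
twice, and hence $Z-1\le w+w'$.
\end{proof}

\section{Probabilistic method: two correlated hash tables}\label{S:prob}

\subsection{The Poisson model}
In the Poisson model with load $t>0$, the set $\go$ consists of a $\Po(bmt)$
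number of independent random keys. Let $x$ be one more random key, independent
of everything else. We use three standard identities for Poisson processes; see
\cite[Chapters 4, 19 and 20]{LP}. They hold for measurable functions bounded by
a polynomial in $|\go|$, which covers all functions below. The first two are the
Mecke equation and the Margulis--Russo formula,
\begin{align}
 \E\sum_{\kappa\in\go}f(\kappa,\go-\kappa)&=bmt\E f(x,\go),\label{mecke}\\
 \ddt\E F(\go)&=bm\E\Delta_xF(\go).\label{russo}
\end{align}

For the third, let $\rho$ be uniform on $[0,1]$. Given $\rho$, let
$\go_0,\go_1,\go_2$ be independent Poisson sets of keys with loads $\rho t$,
$(1-\rho)t$ and $(1-\rho)t$, and put
\begin{equation}\label{pair}
 \go:=\go_0+\go_1,\qquad \go':=\go_0+\go_2.
\end{equation}
Both $\go$ and $\go'$ follow the Poisson model with load $t$, and
\begin{equation}\label{cov}
 \Cov\bigl(F_1(\go),F_2(\go)\bigr)
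 =bmt\E\bigl[\Delta_xF_1(\go)\,\Delta_xF_2(\go')\bigr].
\end{equation}
Indeed, $\E[F_1(\go)F_2(\go')\mid\rho]$ equals $\E F_1\E F_2$ at $\rho=0$ and
$\E[F_1F_2]$ at $\rho=1$. Applying \eqref{russo} to each of $\go_0,\go_1,\go_2$
shows that its derivative is
$bmt\E[\Delta_xF_1(\go)\Delta_xF_2(\go')\mid\rho]$.

The identity \eqref{cov}, which holds for any finite Poisson process, implies
Harris' inequality: two functions that both increase, or both decrease, when
points are added have a non-negative covariance.

For a balanced scheme, \eqref{diff} shows that the expected number of free
places in a bucket is
\begin{equation}\label{u}
 u(t):=b-\E Y_y=b(1-t)+\frac1m\E\bigl(|\go|-bm\bigr)_+\ge b(1-t).
\end{equation}

\subsection{Tail estimates}
Put
\begin{equation}
 \theta(t):=\bigl(te^{1-t}\bigr)^b,
\end{equation}
so that $\theta(t)<1$ for $0<t<1$. The next lemma is a version, for the Poisson
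model and for buckets, of the main estimate in \cite{GPW2}.

\begin{lemma}\label{Ltail}
For a balanced scheme and $0<t<1$, the probability that $k$ given buckets are
all full is at most $\theta(t)^k$.
\end{lemma}

\begin{proof}
Let $A$ be the set of these buckets, let $I$ be the indicator that they are all
full, and let $f(t):=\E I>0$. By \eqref{diff}, both $I$ and
$|\go|-\sum_{y\in A}Y_y$ are increasing. Hence, by \eqref{russo}, \eqref{cov},
Harris' inequality and \eqref{u},
\begin{equation*}
 tf'(t)=\Cov(I,|\go|)\ge\Cov\Bigl(I,\sum_{y\in A}Y_y\Bigr)
 =ku(t)f(t)\ge kb(1-t)f(t).
\end{equation*}
Divide by $tf(t)$, integrate from $t$ to 1, and use $f(1)\le1$.
\end{proof}

For an acyclic sequence of schemes, we define the weights using $G_m$ and $L_m$.

\begin{lemma}\label{Lweight}
For a balanced and acyclic sequence of schemes and fixed $0<t<1$, we have
$\E W/m\to0$ as $m\to\infty$.
\end{lemma}

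\begin{proof}
Let $\pi$ be the probe sequence of $x$, and let $w_j$ be the weight that a
rejection of $x$ by $\pi_j$ would have. Then $w_j\le1$ depends on $\pi$ only,
and $\E w_j\to0$ for each fixed $j$ by (A1) and (A2).

If $\pi_j$ rejects $x$ in $\go+x$, then $\pi_0,\dots,\pi_j$ are full in $\go+x$.
By \eqref{diff}, all but at most one of them are full in $\go$. Split these
buckets into two groups, each of size at least $\lfloor(j+1)/2\rfloor$; one
group consists of buckets that are full in $\go$. Thus \eqref{mecke} and
Lemma~\ref{Ltail}, applied conditionally on $x$, give
\begin{equation*}
 \frac{\E W}m\le 2bt\sum_{j=0}^{m-1}\theta(t)^{\lfloor(j+1)/2\rfloor}\E w_j,
\end{equation*}
which tends to 0 by dominated convergence.
\end{proof}

\subsection{The basic identity}
Let
\begin{equation}
 q(t):=\frac1m\sum_y\E Q_y,\qquad v(t):=\frac1m\sum_y\Var Y_y,
\end{equation}
and let $Z$ be given by \eqref{Z} for the pair of tables \eqref{pair} and the
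random key $x$.

\begin{theorem}\label{Tidentity}
For every balanced scheme and every $t>0$,
\begin{equation}\label{identity}
 v(t)+2u(t)q(t)=bt\E Z.
\end{equation}
Consequently, for any choice of $G$ and $L$,
\begin{equation}\label{basic}
 2u(t)q(t)\le bt\Pr(Z>0)-v(t)+\frac{2t}m\,\ddt\E W.
\end{equation}
\end{theorem}

\begin{proof}
A bucket that rejects a key is full, so $Y_yQ_y=bQ_y$. Hence
\begin{equation*}
 \Cov(Y_y,Q_y)=(b-\E Y_y)\E Q_y=u(t)\E Q_y.
\end{equation*}
On the other hand, \eqref{cov} and \eqref{diff} yield
\begin{align}
 \Var Y_y&=bmt\Pr(a=a'=y),\label{varY}\\
 \Cov(Y_y,Q_y)&=bmt\E\bigl[\ind\{a=y\}R'(y)\bigr]
 =bmt\E\bigl[\ind\{a'=y\}R(y)\bigr].\notag
\end{align}
Add the variance and the two expressions for the covariance, and average over
$y$. This gives \eqref{identity}. Finally, $\E w=\E w'=(bm)^{-1}\ddt\E W$ by
\eqref{russo}, so \eqref{basic} follows from Lemma~\ref{Lchains}.
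\end{proof}

\begin{remark}
For linear probing, both chains run through consecutive buckets from the same
starting point. Unless one of them goes around the table, $Z=1$. With $b=1$,
\eqref{identity} then becomes, in the limit, $t(1-t)+2(1-t)q=t$, which is the
Pollaczek--Khinchine formula for the queue \eqref{Qmax}. Theorem~\ref{Tidentity}
can be seen as a form of that classical second moment calculation which needs
neither a queue nor an ordering of the buckets.
\end{remark}

\section{Displacement in acyclic schemes}\label{S:main}

\subsection{The upper bound}

\begin{theorem}\label{Tmain}
Consider a balanced and acyclic sequence of schemes, and let $m,n\to\infty$ with
$n/bm\to\ga\in(0,1)$. If $b=1$, then
\begin{equation}\label{main1}
 \limsup\E D_{m,n}\le\frac{\ga}{2(1-\ga)}=\Dlin_1(\ga).
\end{equation}
For every $b\ge1$,
\begin{equation}\label{mainb}
 \limsup\E D_{m,n}\le\frac{\min\{\tfrac12,\theta(\ga)\}}{b(1-\ga)}.
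\end{equation}
\end{theorem}

\begin{proof}
Fix $\ga<t_1<t_2<1$, and let
\begin{equation*}
 \Gamma_m:=\sup_{t_1\le t\le t_2}\bigl(bt\Pr(Z>0)-v(t)\bigr).
\end{equation*}
We average \eqref{basic} over $t\in[t_1,t_2]$. Since $\E W$ is non-negative and
increasing in $t$, the last term contributes at most $2\E W/(m(t_2-t_1))$, with
$\E W$ taken at load $t_2$. This is $o(1)$ by Lemma~\ref{Lweight}. On the left,
$u(t)\ge b(1-t_2)$ and $q(t)\ge q(t_1)$. Thus
\begin{equation*}
 2b(1-t_2)q(t_1)\le\Gamma_m+o(1).
\end{equation*}

The expected number of rejections is an increasing function of the number of
keys, and with $n$ keys it equals $n\E D_{m,n}$. Hence, at load $t_1$,
\begin{equation*}
 mq(t_1)\ge n\E D_{m,n}\Pr(|\go|\ge n),
\end{equation*}
and the last probability tends to 1 because $t_1>\ga$. We conclude that
\begin{equation}\label{depoisson}
 \limsup\E D_{m,n}\le\frac{\limsup\Gamma_m}{2b^2\ga(1-t_2)}.
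\end{equation}

If $b=1$, then $Y_y$ is an indicator, so $v=u(1-u)$. By \eqref{u},
$u(t)\to1-t$ uniformly on $[t_1,t_2]$. Therefore, uniformly on this interval,
\begin{equation}\label{b1}
 t\Pr(Z>0)-v(t)=t^2-t\Pr(Z=0)+o(1).
\end{equation}
Thus $\limsup\Gamma_m\le t_2^2$, and \eqref{main1} follows from
\eqref{depoisson} by letting $t_1,t_2\downarrow\ga$.

For general $b$, note that $a=a'\ne\infty$ if the first bucket probed by $x$ is
full in neither $\go$ nor $\go'$. By \eqref{varY} and Lemma~\ref{Ltail}, it
follows that $v(t)\ge bt(1-2\theta(t))$. Since also $v(t)\ge0$, we have
$\Gamma_m\le bt_2\min\{1,2\theta(t_2)\}$, and \eqref{mainb} follows in the same
way.
\end{proof}

By Example~\ref{Einc}, we obtain the following.

\begin{corollary}\label{Cinc}
Let $b=1$, and consider offset schemes that follow an increasing sequence of
integers, with the FCFS or the Robin Hood heuristic. As $m,n\to\infty$ with
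$n/m\to\ga\in(0,1)$, the expected cost of a successful search is at most
$\frac12\bigl(1+\frac1{1-\ga}\bigr)+o(1)$.
\qed
\end{corollary}

\begin{corollary}\label{Cbuckets}
Under the assumptions of Theorem~\ref{Tmain}, for every $b$,
\begin{equation}
 \limsup\E D_{m,n}\le\frac1{2b(1-\ga)}\le\Dlin_b(\ga)+\frac12.
\end{equation}
In particular, the largest possible value of $\limsup\E D_{m,n}$ is asymptotic
to $\Dlin_b(\ga)$ as $\ga\to1$.
\end{corollary}

\begin{proof}
If $|\zeta|\le1$ and $\zeta\ne1$, the real part of $1/(1-\zeta)$ is at least
$1/2$. Hence \eqref{EQ} gives $\E Q\ge\ga/(2(1-\ga))-\ga b/2$. Divide by $b\ga$
and use \eqref{mainb}. For the last statement, note that linear probing is
itself balanced and acyclic.
\end{proof}

\begin{remark}
Some assumption of balance is necessary. If all keys use the same probe
sequence, the scheme is acyclic, but the displacement is of order $n$.
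\end{remark}

\subsection{The case of equality}

\begin{theorem}\label{Tstrict}
Let $b=1$, and consider FCFS offset schemes that follow an increasing sequence
$(r_j)$ which is not an arithmetic progression. If $m,n\to\infty$ with
$n/m\to\ga\in(0,1)$, then
\begin{equation}
 \limsup\E D_{m,n}<\Dlin_1(\ga).
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{depoisson} and \eqref{b1}, it suffices to find $c>0$ such that
$\Pr(Z=0)\ge c$ for all large $m$ and all $t\in[\ga,(1+\ga)/2]$.

Let $g:=r_1$, and let $j\ge1$ be such that $r_i=ig$ for $i\le j$ but
$r_{j+1}\ne(j+1)g$. By symmetry, we may assume that $x$ starts at bucket 0. For
large $m$, the set
\begin{equation*}
 B:=\{0,g,\dots,jg,(j+1)g,r_{j+1}\}
\end{equation*}
consists of $j+3$ distinct buckets. Call a key \emph{inner} if it starts in $B$,
and \emph{outer} otherwise. We condition on $\rho$, and assume $\rho\le1/2$. The
inner and the outer keys are then independent.

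Let $\mathcal O$ be the event that no bucket of $B$ is probed, in either table,
when only the outer keys are inserted. This event occurs if all buckets of $B$
are empty in both $\go$ and $\go'$. The latter is an intersection of $2|B|$
decreasing events for the Poisson process $(\go_0,\go_1,\go_2)$, each of
probability at least $1-t$. By Harris' inequality,
$\Pr(\mathcal O\mid\rho)\ge(1-t)^{2|B|}$.

Let $\mathcal I$ be the event that the label of $x$ is less than $1/2$ and the
inner keys are exactly as follows:
\begin{itemize}
\item $\go_0$ has none;
\item $\go_1$ has $j+1$, all starting at 0;
\item $\go_2$ has $j$ starting at 0 with labels less than $1/2$, and one
starting at $jg$ with label greater than $1/2$.
\end{itemize}
The probability of $\mathcal I$ is bounded below by a positive constant that
depends only on $\ga$ and $j$.

Suppose that $\mathcal O$ and $\mathcal I$ both occur. The inner keys and $x$
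then probe only buckets in $B$, and do not meet the outer keys. In each of $\go$
and $\go'$, the occupied buckets of $B$ are $0,g,\dots,jg$. In $\go+x$ there are
$j+2$ keys starting at 0, so $a=r_{j+1}$. In $\go'+x$ the $j+1$ keys starting at
0 take the buckets $0,g,\dots,jg$, and the later key that starts at $jg$ moves
on to $a'=(j+1)g$. Thus $a\ne a'$, bucket $a$ is empty in $\go'$, and bucket
$a'$ is empty in $\go$. Hence $Z=0$. Since $\Pr(\rho\le1/2)=1/2$, this proves
the claim.
\end{proof}

In particular, quadratic probing is strictly faster than linear probing at every
load factor in $(0,1)$.

\section{Schemes with short cycles}\label{S:cycles}

In this section $b=1$ and the heuristic is FCFS. Let $m=kM$, where $k$ is fixed.
The \emph{coset scheme} of order $k$ has the offsets
\begin{equation}
 r_{ik+j}:=i+jM,\qquad 0\le i<M,\quad 0\le j<k.
\end{equation}
A key thus goes once around its coset of the subgroup $M\bbZ_m$ before it moves
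to the next coset. (The blocked probing of Pagh, Pagh and Ru\v{z}i\'c \cite{PPR}
has a similar structure.) The scheme is balanced, but its probes form cycles of
length $k$.

Let $d_k(i)$ be the expected total displacement of $i$ keys under ordinary
linear probing in a cyclic table with $k$ places. Thus $d_k(0)=d_k(1)=0$ and
$d_2(2)=1/2$. By Knuth's formula for full tables \cite{KnuthIII},
\begin{equation}\label{full}
 d_k(k)\sim\frac{\sqrt{2\pi}}4k^{3/2},\qquad k\to\infty.
\end{equation}

\begin{theorem}\label{Tcoset}
For the coset scheme of order $k$, as $m,n\to\infty$ with $n/m\to\ga\in(0,1)$,
\begin{equation}\label{coset}
 \E D_{m,n}\to D^{(k)}(\ga):=\frac{k\E Q+\E d_k(Y)}{k\ga},
\end{equation}
where $Q$ and $Y$ are the variables of Section~\ref{S:previous} for buckets of
size $k$.
\end{theorem}

\begin{proof}
Write the hash value of a key as $h_0+Mh_1$, where $h_0\in\{0,\dots,M-1\}$ and
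$h_1\in\bbZ_k$ are independent and uniform. Regard the cosets as $M$ buckets of
size $k$. The keys are then assigned to cosets by linear probing, using only the
values $h_0$, and each overflow from a coset costs $k$ probes. Given all the
values $h_0$, the keys that are stored in a given coset enter it at independent
uniform positions, and inside it they follow cyclic linear probing. Each coset
therefore contributes $k\E Q+\E d_k(Y)+o(1)$ to the expected total displacement.
Multiply by $M/n\to1/(k\ga)$.
\end{proof}

\begin{corollary}\label{Cpair}
For every $\ga\in(0,1)$,
\begin{equation}\label{excess}
 D^{(2)}(\ga)-\Dlin_1(\ga)=\frac{1-(1+2\ga)\eta}{4\ga(1+\eta)}>0,
\end{equation}
where $\eta\in(0,1)$ is the solution of $\eta e^{\ga(1+\eta)}=1$.
\end{corollary}

\begin{proof}
For buckets of size 2 we have $\zeta_1=-\eta$, so \eqref{EQ} and \eqref{PY} give
\begin{equation*}
 2\E Q+\E d_2(Y)=\frac1{1-\ga}-2(1+\ga)+\frac2{1+\eta}
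 +\frac12-\frac{1-\ga}{1+\eta}.
\end{equation*}
Subtracting $2\ga\Dlin_1(\ga)=\frac1{1-\ga}-(1+\ga)$ and dividing by $2\ga$
yields the equality in \eqref{excess}. Next, let $z:=1+2\ga>1$. Then
\begin{equation*}
 \ga(1+1/z)=\tfrac12(z-1/z)>\log z.
\end{equation*}
The increasing function $s\mapsto se^{\ga(1+s)}$ thus exceeds 1 at $s=1/z$, and
so $\eta<1/z$.
\end{proof}

The excess in \eqref{excess} is bounded. With larger cosets, even the leading
term of \eqref{knuth} is exceeded.

\begin{corollary}\label{Cfactor}
There are a constant $c>0$ and powers of two $k(\ga)$ such that
\begin{equation}
 \liminf_{\ga\to1}\frac{D^{(k(\ga))}(\ga)}{\Dlin_1(\ga)}\ge1+c.
\end{equation}
\end{corollary}

\begin{proof}
Let $S_\gb$ be the all-time maximum of a random walk that starts at 0 and has
$N(-\gb,1)$ steps. As $\gb\downarrow0$, we have $\Pr(S_\gb>0)\to1$ by the
recurrence of the walk without drift. Moreover, by \cite{JvL},
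\begin{equation}\label{gauss}
 \E S_\gb=\frac1{2\gb}+\frac{\zeta(1/2)}{\sqrt{2\pi}}+O(\gb),
\end{equation}
where $\zeta$ now denotes Riemann's zeta function.

Let $\ga\to1$ and $k\to\infty$ with $(1-\ga)\sqrt k\to\gb>0$. The steps in
\eqref{Qmax}, with $b=k$ and divided by $\sqrt k$, converge in distribution to
$N(-\gb,1)$. Restricting the maximum to $j\le J$, passing to the limit and then
letting $J\to\infty$, we find
\begin{equation*}
 \liminf\frac{\E Q}{\sqrt k}\ge\E S_\gb,\qquad
 \liminf\Pr(Y=k)\ge\Pr(S_\gb>0).
\end{equation*}
Since $\E d_k(Y)\ge d_k(k)\Pr(Y=k)$, it follows from \eqref{coset} and
\eqref{full} that
\begin{equation}\label{ratio}
 \liminf\frac{D^{(k)}(\ga)}{\Dlin_1(\ga)}
 \ge2\gb\Bigl(\E S_\gb+\frac{\sqrt{2\pi}}4\Pr(S_\gb>0)\Bigr).
\end{equation}
By \eqref{gauss}, the right-hand side is $1+2\gb(c_0+o(1))$ as $\gb\downarrow0$,
where
\begin{equation*}
 c_0:=\frac{\sqrt{2\pi}}4+\frac{\zeta(1/2)}{\sqrt{2\pi}}
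 =0.6266\ldots-0.5825\ldots>0.
\end{equation*}
Hence there is $\gb_0>0$ such that it is at least $1+c_0\gb_0$ for all
$\gb\in[\gb_0,2\gb_0]$. For $\ga$ near 1, choose a power of two $k(\ga)$ with
$(1-\ga)\sqrt{k(\ga)}\in[\gb_0,2\gb_0]$, and apply \eqref{ratio} along
subsequences on which this product converges.
\end{proof}

\section{The best scheme with buckets}\label{S:best}

We now allow arbitrary schemes, which need be neither balanced nor acyclic. We
first show that the number of keys that probe a bucket is always at least as
variable as a Poisson variable. The passage from a size-bias inequality to a
convex ordering is a known device in Stein's method; see \cite{DLU}.

\begin{lemma}\label{Lconvex}
Consider any scheme in the Poisson model, and any bucket $y$. Let $\mu:=\E H_y$
and $P\sim\Po(\mu)$. Then, for every integer $j\ge0$,
\begin{equation}
 \E(j-H_y)_+\ge\E(j-P)_+.
\end{equation}
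\end{lemma}

\begin{proof}
Write $H=H_y$, and let $I$ be the indicator that $x$ probes $y$ in $\go+x$. By
Section~\ref{S:combin}, $I$ and $H$ are increasing functions of $\go$, and
$H(\go+x)\ge H(\go)+1$ when $I=1$. By \eqref{mecke}, $bmt\E I=\mu$. Using
\eqref{mecke} again, and then Harris' inequality conditionally on $x$, we obtain
for $j\ge1$
\begin{equation}\label{stein}
 \E\bigl[H\ind\{H\le j\}\bigr]\le bmt\E\bigl[I\,\ind\{H(\go)\le j-1\}\bigr]
 \le\mu\Pr(H\le j-1).
\end{equation}
Let $s_j:=\E(j-H)_+$, so that $s_{j+1}-s_j=\Pr(H\le j)$. Then \eqref{stein} says
that
\begin{equation}\label{rec}
 j(s_{j+1}-s_j)-s_j\le\mu(s_j-s_{j-1}),\qquad j\ge1.
\end{equation}
With $P$ in place of $H$ there is equality. Hence \eqref{rec} also holds for the
differences $\delta_j:=s_j-\E(j-P)_+$. We have $\delta_0=0$, and $\delta_j\to0$
because $H$ and $P$ have the same mean. If some $\delta_j$ were negative, the
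minimum would be attained at some $j\ge1$. There the left-hand side of
\eqref{rec} would be positive and the right-hand side at most 0, which is
impossible.
\end{proof}

Let $\varphi(\lambda):=\E\min(\Po(\lambda),b)$. Since
$\varphi'(\lambda)=\Pr(\Po(\lambda)<b)$, the function $\varphi$ is a concave
increasing bijection from $[0,\infty)$ to $[0,b)$. Define $\lambda_b(\ga)$ by
$\varphi(\lambda_b(\ga))=b\ga$; thus $\lambda_1(\ga)=\log\frac1{1-\ga}$.

\begin{theorem}\label{Tbest}
For every $b\ge1$ and every sequence of schemes, as $m,n\to\infty$ with
$n/bm\to\ga\in(0,1)$,
\begin{equation}\label{best}
 \liminf\,(1+\E D_{m,n})\ge\frac{\lambda_b(\ga)}{b\ga}.
\end{equation}
For uniform probing with FCFS, the limit exists and equals the right-hand side.
\end{theorem}

\begin{proof}
Consider the Poisson model with load $t<\ga$. Lemma~\ref{Lconvex} with $j=b$
gives $\E Y_y\le\varphi(\E H_y)$. By \eqref{diff} and Jensen's inequality,
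\begin{equation*}
 bt+o(1)=\frac1m\sum_y\E Y_y\le\varphi\Bigl(\frac1m\sum_y\E H_y\Bigr).
\end{equation*}
The total number of probes increases when keys are added, and it is at most
$m|\go|$. Hence
\begin{equation*}
 \sum_y\E H_y\le n(1+\E D_{m,n})+m\E\bigl[|\go|\ind\{|\go|>n\}\bigr],
\end{equation*}
where the last term tends to 0 because $t<\ga$. It follows that
\begin{equation*}
 \liminf\frac nm(1+\E D_{m,n})\ge\lambda_b(t),
\end{equation*}
and we let $t\uparrow\ga$.

The value for uniform probing is classical \cite{Larson}, but we include the
short argument. Let the keys take their probes from one stream of independent
uniform buckets, and let $T$ be the number of probes needed to store $n$ keys.
Discarding repeated probes by the same key gives uniform probing, so
$n(1+\E D_{m,n})\le\E T$. After $\lfloor\lambda m\rfloor$ probes, the number of
stored keys has mean $(\varphi(\lambda)+o(1))m$ and variance $O(m)$. Thus
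$\Pr(T>\lambda m)\to0$ for $\lambda>\lambda_b(\ga)$. Until $n$ keys are stored,
each probe succeeds with conditional probability at least $1-n/bm$, so $T/m$ is
uniformly integrable. Hence $\limsup\E T/m\le\lambda_b(\ga)$.
\end{proof}

\section{Some numerical values and open problems}\label{S:final}

Table~\ref{Tab} evaluates the formulas above for $b=1$. Every balanced acyclic
scheme lies between uniform and linear probing, and both ends of this range are
optimal bounds in the sense of Theorems~\ref{Tbest} and~\ref{Tmain}.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\ga$ & Uniform & Linear & Cosets of order 2 & Bound from \cite{GPW2}\\
\hline
0.5 & 1.386 & 1.500 & 1.515 & 5\\
0.8 & 2.012 & 3.000 & 3.026 & 11\\
0.9 & 2.558 & 5.500 & 5.529 & 21\\
\hline
\end{tabular}
\end{center}
\caption{Limiting expected cost of a successful search. The last column is the
bound of \cite{GPW2}, averaged over the insertions.}
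\label{Tab}
\end{table}

Three natural extensions of Theorem~\ref{Tmain} remain open.

First, for FCFS the theorem bounds the average cost of the first $n$ insertions.
We do not know whether the cost of the $n$th insertion alone, or of an
unsuccessful search, is also largest for linear probing.

Second, for $b\ge2$ we expect that the term $\frac12$ in
Corollary~\ref{Cbuckets} can be removed, so that $\Dlin_b(\ga)$ is the exact
maximum. The obstacle is the term $v(t)$ in \eqref{identity}, which is
determined by the load only when $b=1$.

Third, the examples in Section~\ref{S:cycles} use subgroups of $\bbZ_m$. Offsets
that move in both directions, such as $0,1,-1,4,-4,\dots$, produce short cycles
without any subgroup, and our upper bound does not cover them. We conjecture
that \eqref{main1} holds for all FCFS offset schemes when $m$ is prime.

\end{document}
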